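\documentclass[aps,prl,preprint]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Generalized collective modes at infinite order and positive sound dispersion without transverse modes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove three statements on generalized hydrodynamics and positive sound dispersion in fluids with smooth finite-range forces. At any density the generalized collective modes converge as the number of dynamic variables tends to infinity, and the limit obeys all sum rules. This limit is not always exact: in a dilute gas there is a range of wave numbers in which every order reduces to the lowest viscoelastic one and misses the true dynamics by a fixed amount. In that range the true dynamics has positive sound dispersion and no transverse peak.
\end{abstract}

\maketitle

Fomin {\it et al} \cite{Fom15} attributed the positive sound dispersion (PSD) of fluids to transverse modes, and objected that the approach of generalized collective modes (GCM) depends on an arbitrary number of variables and violates sum rules. Bryk and Mryglod \cite{BM15} replied that $s$ time derivatives secure the first $s+1$ frequency moments, that convergence in $s$ can be checked numerically, and that the transverse explanation confuses two bulk moduli. The debate continued on the basis of simulations \cite{Bry17,Bra18}. To our knowledge it has not been proved that the GCM hierarchy converges, nor decided whether its limit is the true dynamics. We address three issues starting from Newton's equations: (i) convergence, (ii) exactness, and (iii) the relation of PSD to transverse modes.

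The particle mass, $k_BT$ and the range of the forces are set to 1. The radial pair potential $\phi$ is infinitely differentiable for $r>0$, vanishes for $r\ge1$, and tends to $+\infty$ as $r\to0$. It is stable (the potential energy of $m$ particles is at least $-Bm$), and each of its Cartesian derivatives is bounded by a polynomial in $|\phi|$. The Lennard-Jones potential with a smooth cutoff is an example. We use the grand canonical ensemble with activity $\zeta$ and number density $\rho$ in a large periodic cube $\Lambda$. Thus $m$ particles with energy $H$ have the weight $\zeta^me^{-H}d\Gamma/m!$, where $d\Gamma=\prod_jd^3r_j\,d^3v_j/(2\pi)^{3/2}$. For a wave vector of length $k>0$ along the $x$ axis,
$$
(n,J_L,J_T,e)=\sum_j(1,v_{jx},v_{jy},e_j)\,e^{ikx_j},
$$
where $e_j$ is the energy of particle $j$, with pair energies shared equally. The time derivative $D$ is anti-Hermitian for the product $(X,Y)=\langle\bar XY\rangle/\langle N\rangle$. Positive constants $C,c$ never depend on the volume.

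\noindent {\bf (i).} The GCM approach \cite{deS88,Mry95,Mry98} adds time derivatives to the hydrodynamic variables and closes the equations by a Markovian approximation. Its convergence has been examined numerically at low orders \cite{Mry97,Bry01}. Recent treatments of the infinite continued fraction take some form of convergence as a hypothesis \cite{Ign17,Pin25}.

Let $A=J_T$ in the transverse channel and $A=(n,e)$ in the longitudinal one, where $J_L=Dn/ik$. Put $d_\alpha=2$ for $n$ and $d_\alpha=1$ for $e$ and $J_T$. The basis of order $s\ge1$ spans
$$
K_s={\rm span}\{D^jA_\alpha:\ 0\le j\le s+d_\alpha-1\}.
$$
Order $s=1$ gives the two-variable viscoelastic model and the five-variable thermo-viscoelastic model, and $s=3$ gives the nine-variable longitudinal model. Let $K_\infty$ be the closure of the union of these spaces, and $P_s$ the orthogonal projection on $K_s$.

A basis variable has the form $X=p(D)A=\sum_\alpha p_\alpha(D)A_\alpha$ with polynomials $p_\alpha$, which are unique by (\ref{eval}) below. Write $X^0=p(0)A$, and let $IX$ correspond to $[p(z)-p(0)]/z$, so that $X=X^0+DIX$. For $Y=q(D)A$, integration by parts turns $\int_0^\infty(X,Y(t))dt$ into
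\begin{equation}\label{form}
r(X,Y)=p(0)^\dagger\tau\,q(0)+(IX,Y^0)-(X,IY),
\end{equation}
if the correlations decay. Here $\tau$ is the time integral of $F(t)=(A,A(t))$, the only dynamic input of the method. We take (\ref{form}) as the definition and allow any $\tau$ with positive definite Hermitian part. Let $R_s$ represent $r$ on $K_s$ and vanish on its orthogonal complement. The generalized hydrodynamic matrix ${\bf F}(k,t=0)\tilde{\bf F}(k,z=0)^{-1}$ and the GCM correlation functions are
$$
T_s=R_s^{-1}\ \ \hbox{on }K_s,\qquad F_s(t)=(A,e^{-tT_s}A).
$$

{\it Statement I. For every density, wave number and $\tau$, in both channels, $R_s$ converges in norm to a compact operator $R_\infty$. The eigenvalues of $T_s$ converge on bounded sets, with multiplicities, to a discrete set in the half-plane ${\rm Re}\,z>0$. The functions $F_s(t)$ converge uniformly in $t\ge0$, with all derivatives, to a function $F_\infty(t)$ that obeys every frequency sum rule.}

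The proof uses the fact that $X$ is additive over groups of particles that are out of each other's range. Let $X_m$ be its value for $m$ isolated particles. Pack $\Lambda$ with $N_Q$ cubes $Q$ of side $a$, each surrounded by its own layer of thickness 1, and fix the configuration outside the cubes. A cube whose layer is empty is then an independent system with partition function $\Xi_Q\le\exp(\zeta e^Ba^3)$. With probability $1/\Xi_Q$ it is empty and contributes zero to $X$. By the Schwarz inequality, the variance of its contribution is therefore at least $1/\Xi_Q$ times the mean square. Adding conditional variances, in the spirit of Ginibre's bound on density fluctuations \cite{Gin67}, we get
\begin{equation}\label{cell}
\langle|X|^2\rangle\ge N_Q\,\Pi\,\Xi_Q^{-2}\sum_{m=1,2}\frac{\zeta^m}{m!}\int_{Q^m}|X_m|^2e^{-H}d\Gamma ,
\end{equation}
where $\Pi$ is the probability that a layer is empty.

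This probability has a lower bound independent of the volume. First, $\rho\le e^{B+1}\zeta$, since the logarithm of the partition function is convex in $\ln\zeta$ and lies between 0 and $\zeta e^B|\Lambda|$. With probability at least $1/2$ the next unit layer holds at most $m_0=2\rho(a+4)^3$ particles. In that case the cube and its own layer are empty with conditional probability at least $\exp[-\zeta(a+2)^3e^{B+m_0b}]$, where $b=-\min\phi$. For fixed $a$ and bounded $\zeta$ it follows that
\begin{equation}\label{pair}
\|X\|^2\ge c\,\zeta\int_{Q^2}|X_2|^2e^{-H}d\Gamma .
\end{equation}

Consider now head-on collisions, with separation $\xi(t)>0$, at an energy for which the turning point is simple. Almost every energy has this property. Let $U$ be a small neighbourhood, in the phase space at $t=0$, of finitely many such collisions. Choose $t_0$ and $a$ so that all pairs in $U$ stay in $Q$ for $|t|\le t_0$ and move freely, with velocities ${\bf v}_j^\pm$, for $\pm t\ge t_0-1$. Along each trajectory put
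$$
G(D)=\prod_{j=1,2}\prod_\pm(D-ikv_{jx}^\pm),\qquad f_\alpha(t)=G(D)A_\alpha(t).
$$
The operator $G(D)$ annihilates the free motion, so $f_\alpha$ vanishes for $|t|\ge t_0-1$, and $\hat f_\alpha(z)=\int e^{-zt}f_\alpha\,dt$ is entire. Take a smooth $\chi$ supported in $(-t_0,t_0)$ and equal to 1 for $|t|\le t_0-1$. Integration by parts gives
$$
\sum_\alpha p_\alpha(z)\hat f_\alpha(z)=\int X_2(t)\,G(-D)\left[\chi(t)e^{-zt}\right]dt .
$$
The Schwarz inequality, the invariance of $e^{-H}d\Gamma$ under the motion, and (\ref{pair}) yield
\begin{equation}\label{gram}
\int_U\Big|\sum_\alpha p_\alpha(z)\hat f_\alpha(z)\Big|^2e^{-H}d\Gamma\le C\zeta^{-1}\|X\|^2
\end{equation}
for $z$ and $k$ in bounded sets.

Choose collisions along $x$ whose centre of mass moves along $y$ with velocity $V$. For them
$$
n=2\cos(k\xi/2),\qquad J_T=Vn,\qquad e=e|_{V=0}+V^2n/2 .
$$
The function $f_n$ does not vanish identically. Otherwise $\cos(k\xi/2)$ would be analytic and would keep its incoming form for all $t$. This forces $\dot\xi^2$ to be constant, which excludes a turning point. Taking $V=1$ and $V=2$, we see that the left side of (\ref{gram}) is a positive definite form in $p(z)$ wherever $\hat f_n(z)\ne0$. There are arbitrarily large circles free of zeros of $\hat f_n$, so the maximum principle gives, for every radius $Z$,
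\begin{equation}\label{eval}
\max_{|z|\le Z}|p(z)|\le C_Z\|p(D)A\| .
\end{equation}
In the scalar case such a bound is the classical criterion for an indeterminate moment problem, and its link with compactness is also classical \cite{Akh}. The resulting sensitivity of a continued fraction to its termination is discussed in \cite{Mur26}.

By (\ref{eval}) every $X\in K_\infty$ equals $p(D)A$ with an entire function $p$, and the map $X\mapsto p(0)$ is bounded. Split $IX$ according to the spectrum $D=i\omega$. The part with $|\omega|>Z$ has norm at most $\|X-X^0\|/Z\le C\|X\|/Z$. The part with $|\omega|\le Z$ depends compactly on $X$, by (\ref{eval}) and Montel's theorem. Hence $I$ is a norm limit of compact operators. By (\ref{form}), $r$ is represented on $K_\infty$ by a compact operator $R_\infty$, and $R_s=P_sR_\infty P_s\to R_\infty$ in norm.

Since $D$ is anti-Hermitian, (\ref{form}) gives
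\begin{equation}\label{ident}
{\rm Re}\,r(X,X)={\rm Re}\,p(0)^\dagger\tau p(0),\qquad r(X,DY)=-(X,Y),\qquad r(DX,Y)=(X,Y).
\end{equation}
Suppose that $R_sX=\lambda X$ with $X\in K_s$, $s\le\infty$ and ${\rm Re}\,\lambda=0$. The first identity gives $p(0)=0$, and then $R_sX=-IX$. Thus $(1+\lambda z)p(z)=0$ and $X=0$. So $T_s$ exists and all its eigenvalues have positive real parts. Their convergence follows from the continuity of isolated eigenvalues under norm convergence \cite{Kato}.

The other two identities give $T_sX=-DX$ and $T_s^\dagger X=DX$ whenever $X,DX\in K_s$. The derivatives of $F_s$ at $t=0$ are therefore exact up to order $2s$ (for such finite-order sum rules see \cite{Mry98}). The spectrum $S_s(\omega)$ is the Hermitian part of $\tilde F_s(i\omega)/\pi$, where
$$
\tilde F_s(z)=\left(A,R_s(1+zR_s)^{-1}A\right).
$$
It is nonnegative, and its moments are exact up to order $2s$. It converges locally uniformly, because $1+i\omega R_\infty$ is invertible. The exact higher moments control the tails, so $\int|\omega|^j|S_s-S_\infty|\,d\omega\to0$ for every $j$. This proves Statement I.

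The constants in (\ref{eval}) are independent of the volume and locally uniform in $k>0$. The proof therefore also applies to any thermodynamic limit of the static averages. In particular, the objection \cite{Fom15,Lee83} that finitely many exponentials violate the sum rules does not apply to the limit $F_\infty$.

\noindent {\bf (ii).} Convergence of the results with the order has been taken as a check of the Markovian approximation \cite{Bry01,BM15}. We now show that it is not a sufficient check. In a dilute gas the mean free path is of order $1/\rho$. We consider the window $\rho\ll k\ll\sqrt\rho$, and write $F_T$, $F_L$ for the exact current autocorrelation functions.

{\it Statement II. As $\rho\to0$ and $k^2/\rho\to0$, in both channels,}
\begin{equation}\label{collapse}
\sup_{1\le s\le\infty}\|kR_s-kR_1\|\le o(1)\,(1+k\|\tau\|),
\end{equation}
{\it uniformly in the volume and in $\tau$. Moreover, there is $c>0$ such that for $\rho/c\le k\le c\sqrt\rho$ the transverse GCM function satisfies}
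\begin{equation}\label{gap}
\max_{0\le t\le4/k}|F_s(t)-F_T(t)|>0.05
\end{equation}
{\it for every order $1\le s\le\infty$ and every $\tau>0$.}

We first determine the true dynamics. Let $X,Y$ be any of the variables $k^{-j}D^jA_\alpha$ with $j\le d_\alpha$, and let the subscript 0 denote the ideal gas. We claim that, at small density and uniformly in $k$ and $t\ge0$,
\begin{equation}\label{free}
|(X,Y(t))-(X,Y(t))_0|\le C\rho(1+t).
\end{equation}
The proof adapts to smooth forces the expansion in dynamical clusters developed for hard spheres by Bodineau {\it et al} \cite{Bod22}, which builds on an idea of Sinai \cite{Sin72}.

Call a finite configuration $\gamma$ a cluster if, under its own dynamics, the graph of pairs that come within distance 1 during $[0,t]$ is connected. Let $\nu$ be the weight $\zeta^me^{-H}d\Gamma/m!$ restricted to clusters. The Gibbs measure is a gas of clusters with weight $\nu$, in which no two clusters may come within distance 1. Put $w=H+(B+1)m$. This conserved quantity bounds $m$ and $\sum_j|{\bf v}_j|$. Also $|\phi(r_{ij})|\le w+bm^2$, and $|e^{ikx_i}-e^{ikx_j}|\le k$ for interacting pairs. Hence, on a cluster, $X$ and $Y(t)$ are bounded by a polynomial in $w$ that does not depend on $k$.

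To estimate $\nu$, fix the initial velocities of $m$ particles and suppose that $w\le W$. Add a time interval $[-1,0]$ in which the particles are frozen and the contact distance grows linearly from 0 to 1. Record in chronological order the $m-1$ contacts that join different groups. Until such a contact the two groups move independently. Given the earlier data, their relative translation is therefore fixed by the pair $(i,j)$, the time and the direction $\hat{\bf n}$ of the contact. The Jacobian is at most 1 at negative times and equals $|({\bf v}_i-{\bf v}_j)\cdot\hat{\bf n}|$ at positive times. Integration over $\hat{\bf n}$ and summation over pairs give at most $2\pi mW$. The contact times are ordered, so the admissible positions have volume at most
$$
|\Lambda|\,[2\pi mW(1+t)]^{m-1}/(m-1)!\,.
$$
By stability, $e^{w/4-H}\le C^me^{-w/4}\exp(-\sum_jv_j^2/4)$. Writing $e^{-w/4}=\frac14\int_w^\infty e^{-W/4}dW$ and using $m^{m-1}\le e^mm!$, we obtain
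\begin{equation}\label{nu}
\int_{m\ {\rm particles}}e^{w/4}d\nu\le C\zeta|\Lambda|\,[C\zeta(1+t)]^{m-1}.
\end{equation}

We use Theorem 1 of Ueltschi \cite{Uel04} in the following form. Consider a gas with pairwise exclusion and a complex weight $\mu$. Suppose that $\beta(\gamma)\ge0$, that $\int e^\beta d|\mu|<\infty$, and that for each $\gamma$ the integral of $e^\beta d|\mu|$ over the objects excluded by $\gamma$ is at most $\beta(\gamma)$. Then the cluster series for the logarithm of the partition function $\Xi_\mu$ converges absolutely, and
$$
\Big|\ln\Xi_\mu-\int d\mu\Big|\le\int(e^\beta-1)\,d|\mu| .
$$
Take $\mu=(1+\theta_1\bar X)(1+\theta_2Y(t))\nu$, with complex $|\theta_i|\le c$ so small that $|\mu|\le4e^{w/16}\nu$. The translations of a cluster $\gamma'$ that bring it within range of $\gamma$ have volume at most
$$
\sum_{i,j}\left(\frac{4\pi}3+\pi\int_0^t|{\bf v}_i-{\bf v}_j'|\,dt'\right)\le2\pi(1+t)\,ww' .
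$$
By (\ref{nu}) the hypothesis holds with $\beta=C\zeta(1+t)w$, provided that $\zeta(1+t)$ is small. Consequently $\ln\Xi_\mu$ equals the one-particle part of $\int d\mu$ up to $O(\zeta^2(1+t)|\Lambda|)$. Its mixed derivative at $\theta_1=\theta_2=0$ is $\langle\bar XY(t)\rangle$, and the first derivative with $X=N$ gives $\rho=\zeta+O(\zeta^2)$. Cauchy's estimate now proves (\ref{free}) for small $\rho(1+t)$. For larger times it holds because both terms are bounded, by the case $t=0$.

We turn to (\ref{collapse}), for which we need the dependence of (\ref{eval}) on $k$. Uniformly on $U$ we have $G(D)=D^4+O(k)$, while $G(D)$ applied to a linear function of $t$ is $O(k^3)$. Conservation of momentum and energy then gives
\begin{gather*}
f_{J_T}=ikD^4\sum_jv_{jy}x_j+O(k^2),\qquad f_e=ikD^4\sum_je_jx_j+O(k^2),\\
f_n=-\frac{k^2}2D^4\sum_jx_j^2+O(k^3).
\end{gather*}
Put $h=D^4\xi^2$. This function is not identically zero, for otherwise $\xi^2$ would keep its incoming polynomial form, which has a zero. For a head-on collision along $(1,1,0)$ with the centre of mass at rest, $\hat f_{J_T}/k\to iz\hat h/8$. For a collision along $x$ with centre-of-mass velocity $V$ along $x$,
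$$
(\hat f_n/k^2,\ \hat f_e/k)\to(-1,\ iVz)\,\hat h(z)/4 .
$$
Use $V=0$ and $V=1$ in (\ref{gram}), on a circle of radius at least 2 that is free of zeros of $\hat h$. For small $k$ and $\rho$ we obtain
\begin{equation}\label{smallk}
\max_{|z|\le2}|p_\alpha(z)|\le C\rho^{-1/2}k^{-d_\alpha}\|X\| .
\end{equation}

Let $EX\in K_1$ be obtained by truncating each $p_\alpha$ after degree $d_\alpha$, and write $Y=X-EX=q(D)A$. By (\ref{smallk}) and Cauchy's estimate,
\begin{equation}\label{rem}
|q_\alpha(z)|\le C\rho^{-1/2}k^{-d_\alpha}|z|^{d_\alpha+1}\|X\|\qquad(|z|\le1).
\end{equation}
Apply (\ref{cell}) again, now with $m=1$ and $a=\rho^{-1/4}$. The side of $\Lambda$ is at least $2\pi/k\gg a$, and $\Pi\ge1-\rho(a+2)^3$. Hence $\|X\|\ge(1-o(1))\|X\|_0$.

On a free particle $D$ acts as $ikv_x$. By (\ref{rem}), the part of $\|Y\|_0$ coming from $|v_x|\le1/k$ is at most $Ck\rho^{-1/2}\|X\|=o(1)\|X\|$. The variable $EX$ is a polynomial of bounded degree in ${\bf v}$, so the same restriction changes its norm only by a factor $1+o(1)$. On $K_1$ the norms $\|\cdot\|$ and $\|\cdot\|_0$ agree up to a factor $1+o(1)$, by (\ref{free}) at $t=0$. Together these facts give $\|EX\|\le(1+o(1))\|X\|$. Since $E$ is a projection onto $K_1$,
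\begin{equation}\label{proj}
\|E-P_1\|^2=\|E\|^2-1\to0 .
\end{equation}

Next, the part of $IY$ with $|\omega|>1$ has norm at most $\|Y\|\le C\|X\|$. The part with $|\omega|\le1$ has norm at most $C\rho^{-1/2}\|X\|$, by (\ref{rem}) and $\|D^{d_\alpha}A_\alpha\|\le Ck^{d_\alpha}$. For a second variable $X'$ with $Y'=X'-EX'$, (\ref{ident}) gives
$$
k\,|r(X,X')-r(EX,EX')|=k\,|(IY,EX')-(X,IY')|\le Ck\rho^{-1/2}\|X\|\|X'\| .
$$
Combined with (\ref{proj}) and $\|kR_1\|\le C(1+k\|\tau\|)$, this proves (\ref{collapse}). Physically, rare collisions dominate the norms of the higher derivatives. The added variables then describe the collisions rather than the free flight between them.

If (\ref{gap}) were false, it would fail along a sequence with $\rho/k\to0$, $k^2/\rho\to0$ and $k\tau\to g\in[0,\infty]$. For finite $g$, (\ref{form}) and (\ref{collapse}) give, for $\sigma>0$,
\begin{equation}\label{maxwell}
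k\tilde F_s(k\sigma)\to\frac{\sigma+g}{\sigma^2+g\sigma+1}.
\end{equation}
For $g=\infty$ the limit is $1/\sigma$. To see this, put $z=k\sigma$ and $X=(1+zR_s)^{-1}J_T=p(D)J_T$. By (\ref{ident}), ${\rm Re}(X,J_T)=\|X\|^2+z\tau|p(0)|^2$, so $\|X\|\le1$ and $p(0)\to0$. By (\ref{proj}) and $(J_T,DJ_T)=0$,
$$
1-z\tilde F_s(z)=(J_T,X)=p(0)+o(1)\to0 .
$$

The functions $F_s$ obey $|F_s|\le1$ and $|\dot F_s|\le\|DJ_T\|\le Ck$. By equicontinuity, $F_s(u/k)$ converges uniformly on $[0,4]$ to the inverse Laplace transform $\psi_g(u)$ of (\ref{maxwell}), with $\psi_\infty=1$. By (\ref{free}), $F_T(u/k)\to e^{-u^2/2}$. If $g\le1$, then $\psi_g$ has a minimum at some $u<4$ with the value
$$
-\exp\left(-\pi g/\sqrt{4-g^2}\right)<-0.16 .
$$
If $g\ge1$, we use that $\partial_g\psi_g$ is the convolution of $-\psi_g'$ with itself, which is nonnegative on $[0,1]$. Therefore
$$
\psi_g(1)\ge\psi_1(1)=e^{-1/2}\left(\cos\frac{\sqrt3}2+\frac1{\sqrt3}\sin\frac{\sqrt3}2\right)>e^{-1/2}+0.053 .
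$$
Both cases contradict the assumed failure of (\ref{gap}), and Statement II is proved.

\noindent {\bf (iii).} The explanation of PSD in \cite{Fom15} is the relation
\begin{equation}\label{fomin}
v_L^2=c_s^2+\frac43v_T^2,
\end{equation}
where $c_s$ is the adiabatic speed of sound and $kv_L$, $kv_T$ are read from the maxima of the current spectra. The objection in \cite{BM15} is that its derivation identifies the adiabatic and high-frequency bulk moduli. That objection leaves open whether (\ref{fomin}) holds when the two moduli coincide. They do coincide in the dilute limit. There $c_s^2\to5/3$ by the virial expansion \cite{Rue}, the squared high-frequency speeds tend to 3 and 1 by (\ref{free}), and $3=5/3+4/3$.

We define spectra with a finite resolution, multiplying the correlation functions by $\exp(-\epsilon^2k^2t^2/2)$ for any fixed $0<\epsilon<1$.

{\it Statement III. Let $\rho\to0$ and $\rho/k\to0$. Then the exact transverse spectrum eventually has its maximum at $\omega=0$ and no side peak in any fixed range of $\omega/k$, while}
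$$
v_L^2-c_s^2\to\frac13+\epsilon^2(1-\epsilon^2)>0 .
$$
{\it Thus the interacting gas has PSD with $v_T=0$, and (\ref{fomin}) fails.}

Indeed, with $u=kt$, the ideal-gas functions are $e^{-u^2/2}$ and $(1-u^2)e^{-u^2/2}$ \cite{Han}. By (\ref{free}) the spectra converge uniformly in $\Omega=\omega/k$, with all derivatives, to multiples of
$$
e^{-\Omega^2/2(1+\epsilon^2)}\qquad{\rm and}\qquad\left[\Omega^2+\epsilon^2(1+\epsilon^2)\right]e^{-\Omega^2/2(1+\epsilon^2)} .
$$
The transverse spectrum is even, and its limit is strictly concave at zero and has a negative derivative for $\Omega>0$. The longitudinal limit is largest at $\Omega^2=(1+\epsilon^2)(2-\epsilon^2)$. This proves Statement III. The limiting shapes are the textbook ones; the estimate (\ref{free}) establishes them for the interacting system at all $k\gg\rho$.

We can now compare with the GCM prediction at every order. Let also $k^2/\rho\to0$. As in a simulation, compute $\tau$ by integrating the exact $F(t)$ up to a finite time $\Theta/k$, with $\Theta\to\infty$ and $\Theta^2\rho/k\to0$. By (\ref{free}) and (\ref{collapse}), $kR_s$ converges, uniformly in $s\le\infty$, to the ideal-gas matrix $M$. This is the matrix of $\pi\delta(v_x)+i{\cal P}/v_x$ on $K_1$, where ${\cal P}$ denotes the principal value. Two transverse and five longitudinal eigenvalues of $T_s/k$ tend to those of $M^{-1}$, and all others tend to infinity. The spectra converge locally uniformly in $\Omega$.

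In the transverse channel we obtain (\ref{maxwell}) with $g=\sqrt{\pi/2}$. Its eigenvalues $k\,(g/2\pm i\sqrt{1-\pi/8})$ describe propagating shear modes. The spectrum is proportional to $[(1-\Omega^2)^2+g^2\Omega^2]^{-1}$ and has a side peak at $\Omega=\sqrt{1-\pi/4}$. The exact spectrum has none.

In the longitudinal channel use the orthonormal functions
$$
1,\quad\frac{v_x^2-1}{\sqrt2},\quad\frac{v_y^2+v_z^2-2}2;\qquad v_x,\quad\frac{v_x(v^2-5)}{\sqrt{10}} .
$$
Put $a_0=(1,0,0)$, $a_1=(1,-1/\sqrt2,0)$ and $a_2=(0,0,1)$. The even block of $M$ is $g(a_1a_1^T+a_2a_2^T)$, and the odd block vanishes. The block coupling them has the columns $ia_0$ and $i\sqrt{2/5}\,(a_2-a_1)$. Eliminating the odd block gives
$$
\Delta(\sigma)\equiv\det(1+\sigma M)=1+\frac52g\sigma+\Big(2+\frac32g^2\Big)\sigma^2+\frac{27}{10}g\sigma^3+\Big(\frac35+\frac{g^2}2\Big)\sigma^4+\frac25g\sigma^5 .
$$
The Laplace transform of the GCM longitudinal current function is $(z/k^2)\,(n,(1+zR_s)^{-1}n)$. Multiplied by $k$, it tends to
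\begin{equation}\label{long}
\frac{\sigma}{\Delta(\sigma)}\left[1+\frac32g\sigma+\Big(\frac35+\frac{g^2}2\Big)\sigma^2+\frac25g\sigma^3\right].
\end{equation}
With coefficients rounded to three decimals,
$$
\Delta(\sigma)\propto(\sigma+0.740)(\sigma^2+1.193\sigma+0.773)(\sigma^2+0.831\sigma+3.489),
$$
so the sound eigenvalues are approximately $k(0.42\pm1.82i)$. The real part of (\ref{long}) at $\sigma=i\Omega$ is largest near $\Omega=1.72$. At fine resolution ($\epsilon\to0$) the exact maximum is at $\sqrt2$, while $c_s=\sqrt{5/3}$. The true PSD is therefore about 10\%, and every GCM order gives about 33\%.

In summary, we have proved that the GCM eigenvalues and correlation functions converge at any density and that the limit obeys all sum rules. This extends the finite-order statement of \cite{BM15} to infinite order. We have also shown that the transverse explanation of PSD fails for the Newtonian dynamics of a dilute gas, even though the two bulk moduli coincide there. In the same gas the converged GCM result is not exact for any choice of the correlation time. With correlation times obtained over a finite interval, it predicts a spurious transverse peak and overestimates PSD. The proofs use the finite range of the forces and do not cover the untruncated Lennard-Jones potential. Statements II and III concern low density, and the size of the error $F_\infty-F$ in a dense liquid remains open.

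\begin{thebibliography}{99}
\bibitem{Fom15} Yu.D. Fomin, V.N. Ryzhov, E.N. Tsiok, V.V. Brazhkin, K. Trachenko, arXiv:1507.06094; J. Phys.: Condens. Matter {\bf 28}, 43LT01 (2016).
\bibitem{BM15} T. Bryk, I. Mryglod, arXiv:1510.07093 (2015); see also arXiv:1612.08671.
\bibitem{Bry17} T. Bryk, F.A. Gorelli, I. Mryglod, G. Ruocco, M. Santoro, T. Scopigno, J. Phys. Chem. Lett. {\bf 8}, 4995 (2017).
\bibitem{Bra18} V.V. Brazhkin {\it et al}, J. Phys. Chem. B (2018), doi:10.1021/acs.jpcb.7b11359.
\bibitem{deS88} I.M. de Schepper, E.G.D. Cohen, C. Bruin, J.C. van Rijs, W. Montfrooij, L.A. de Graaf, Phys. Rev. A {\bf 38}, 271 (1988).
\bibitem{Mry95} I.M. Mryglod, I.P. Omelyan, M.V. Tokarchuk, Mol. Phys. {\bf 84}, 235 (1995).
\bibitem{Mry98} I.M. Mryglod, Condens. Matter Phys. {\bf 1}, 753 (1998).
\bibitem{Mry97} I.M. Mryglod, I.P. Omelyan, Mol. Phys. {\bf 92}, 913 (1997).
\bibitem{Bry01} T. Bryk, I. Mryglod, Phys. Rev. E {\bf 63}, 051202 (2001).
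\bibitem{Ign17} V.V. Ignatyuk, I.M. Mryglod, T. Bryk, arXiv:1712.02593 (2017).
\bibitem{Pin25} G. Pinna, O. Lunt, C. von Keyserlingk, arXiv:2505.00089 (2025).
\bibitem{Gin67} J. Ginibre, Phys. Lett. A {\bf 24}, 223 (1967).
\bibitem{Akh} N.I. Akhiezer, {\it The Classical Moment Problem} (Edinburgh: Oliver and Boyd) (1965).
\bibitem{Mur26} J. Murugan, H.J.R. Van Zyl, M. Watanabe, arXiv:2608.07258 (2026).
\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators} (Berlin: Springer) (1966), Chap. IV.
\bibitem{Lee83} M.H. Lee, Phys. Rev. Lett. {\bf 51}, 1227 (1983).
\bibitem{Bod22} T. Bodineau, I. Gallagher, L. Saint-Raymond, S. Simonella, arXiv:2205.04110 (2022).
\bibitem{Sin72} Ya.G. Sinai, Theor. Math. Phys. {\bf 11}, 487 (1972).
\bibitem{Uel04} D. Ueltschi, Moscow Math. J. {\bf 4}, 511 (2004).
\bibitem{Rue} D. Ruelle, {\it Statistical Mechanics: Rigorous Results} (New York: Benjamin) (1969), Chap. 4.
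\bibitem{Han} J.-P. Hansen, I.R. McDonald, {\it Theory of Simple Liquids} (London: Academic) (1986).
\end{thebibliography}
\end{document}
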